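\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Cp}{\overline{\C}_+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Final state problem with delta potential]{Final state problem for the cubic nonlinear Schr\"odinger equation with delta potential: large data with an arbitrarily weak weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the final state problem for the cubic nonlinear Schr\"odinger equation on the line with a delta potential. Both the nonlinearity and the potential may have either sign. For every final datum $\phi_+$ with $\langle x\rangle^s\phi_+\in L^2$ for some $s>0$, of any size, we construct a solution which converges in $L^2$ to the usual profile with logarithmic phase. For $s=0$ this is false, even for small data. Without the potential the result is new for $0<s\le1/2$. For $s>1/2$ we also obtain a rate of convergence and uniqueness. The main tool is a bound, depending only on the mass, for solutions of the Lax pair on a half line.

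\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
i\pt_tu+\frac12\pt_x^2u-q\delta u=\lambda|u|^2u,\qquad t,x\in\R,
\end{equation}
where $q\in\R$, $\lambda\in\R\setminus\{0\}$, and $\delta$ is the Dirac mass at $x=0$. By a \emph{solution} we mean a function in $C(\R;L^2)\cap L^4_{loc}(\R;L^\infty)$ which satisfies the Duhamel formula.

Equation \eqref{NLS} models a nonlinear medium with a point defect \cite{GHW}. The collision of a fast soliton with the defect was analyzed by Holmer-Marzuola-Zworski \cite{HMZ} for $q>0$ and by Datchev-Holmer \cite{DH} for $q<0$. Deift-Park \cite{DP} applied inverse scattering to even solutions. For general solutions with $q\ne0$ the defect destroys the usual conservation of the scattering data.

We ask which radiation fields occur as $t\to\infty$. Given $\phi_+\in L^2$, put
\begin{gather}
\varphi(\xi)=\F_q[\phi_+](\xi)=\frac1{\sqrt{2\pi}}\int_\R K(x,\xi)\phi_+(x)\,dx,\qquad
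K(x,\xi)=e^{-ix\xi}+\frac{q\,e^{i|x||\xi|}}{i|\xi|-q},\label{Fq}\\
u_{ap}(t,x)=t^{-1/2}\varphi\Big(\frac xt\Big)\exp\Big(\frac{ix^2}{2t}-i\lambda\Big|\varphi\Big(\frac xt\Big)\Big|^2\log t-\frac{i\pi}4\Big).\label{uap}
\end{gather}
The final state problem is to find a solution with
\begin{equation}\label{ac}
\lim_{t\to+\infty}\|u(t)-u_{ap}(t)\|_{L^2}=0.
\end{equation}

Let us first recall what is known. Write $H^{0,s}=\{\phi:\langle x\rangle^s\phi\in L^2\}$. For $q=0$ the problem was solved for small data by Ozawa \cite{O}, and Hayashi-Naumkin \cite{HN} lowered the weight to $s>1/2$. Large data were treated by Ginibre-Velo \cite{GV} in an analytic class, and by Kawamoto-Mizutani \cite{KM} for $\lambda>0$ and $s>1$. Recently Shen-Wu \cite{SW} obtained all data in $H^{0,s}$ with $s>1/2$, for both signs of $\lambda$. In all these works $\varphi$ is bounded, and the solution is a perturbation of $u_{ap}$. For the initial value problem with $q=0$ and $\lambda>0$, Deift-Zhou \cite{DZ} found the asymptotics of large localized solutions. X.~Chen \cite{Ch} proved that every $L^2$ solution has an asymptotic modulus, but that its phase need not have the form in \eqref{uap}.

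For $q\ge0$, Segata \cite{S} showed that if $\phi_+$ is small in $H^{0,1}$ and $1/4<\alpha<1/2$, then there is a unique solution with
\begin{equation}\label{class}
\sup_{t\ge1}t^\alpha\big\{\|u(t)-u_{ap}(t)\|_{L^2}+\|u-u_{ap}\|_{L^4(t,\infty;L^\infty)}\big\}<\infty .
\end{equation}
The initial value problem for small data was treated by Masaki-Murphy-Segata \cite{MMS}. We know of no earlier solution of the final state problem for general large data when $q\ne0$, nor for general data in $H^{0,s}$ with $s\le1/2$, even when $q=0$.

Our first two theorems determine the exact range of $s$. In all three theorems $q\in\R$ and $\lambda\neq0$ are arbitrary.

\begin{thm}\label{main}
Let $s>0$. For every $\phi_+\in H^{0,s}$ there is a solution of \eqref{NLS} which satisfies \eqref{ac}.
\end{thm}

\begin{thm}\label{fail}
There are $\phi_+\in L^2$ for which no solution of \eqref{NLS} satisfies \eqref{ac}. They can be chosen with $\varphi$ continuous and compactly supported, and with $\|\phi_+\|_{L^2}+\|\varphi\|_{L^\infty}$ arbitrarily small.
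\end{thm}

The third theorem recovers the full conclusion of \cite{S} without smallness and without a sign condition on $q$.

\begin{thm}\label{rate}
Let $1/2<s<3/2$ and $\phi_+\in H^{0,s}$. There is a solution of \eqref{NLS} with
\[
\|u(t)-u_{ap}(t)\|_{L^2}+\|u-u_{ap}\|_{L^4(t,\infty;L^\infty)}\le Ct^{-s/2}\log^2(1+t),\qquad t\ge1,
\]
where $C$ depends only on $q,\lambda,s$ and a bound for $\|\phi_+\|_{H^{0,s}}$. It is the only solution which satisfies \eqref{class} for some $\alpha>1/4$.
\end{thm}

\begin{rem}
For $s\le1/2$ we claim neither uniqueness nor a rate. For $q=0$, Theorem \ref{rate} is essentially contained in \cite{SW}. Theorem \ref{fail} exhibits a profile with no solution, whereas the counterexample in \cite{Ch} is a solution with no profile.
\end{rem}

We outline the proof of Theorem \ref{main}. Since $\varphi$ may be unbounded, we do not linearize around $u_{ap}$. We prescribe approximate data at time $n$, solve backward, and take a weak limit. Mass conservation then gives strong convergence, as in Nakanishi's work \cite{N} on short range equations.

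The difficulty is to control the $n$-th solution uniformly in $n$. On the half line $x>0$ the equation still has a Lax pair, as in Fokas-Its-Sung \cite{FIS}, but the boundary values of $u$ are unknown. Our key estimate, Proposition \ref{apriori}, shows that they do not matter at positive velocities: there a suitable solution of the Lax pair is controlled in terms of the mass alone. Near almost every velocity we then compare this solution with the parabolic cylinder model of Its \cite{I} and Deift-Zhou \cite{DZ}. Such an almost everywhere comparison, combined with the mass identity and a positive harmonic majorant, was used by Chen \cite{Ch} for $q=0$ and $\lambda>0$. Here it is carried out for both signs of $\lambda$ by a reflection argument, and it identifies the phase.

We write $\|\cdot\|$ for the $L^2$ norm, $1_\pm$ for the indicator functions of $\{\pm x>0\}$, and $A\lesssim B$ for $A\le CB$. The spectral parameter is $\zeta=\xi+i\eta$, and $\C_+=\{\eta>0\}$. For matrices, $|\cdot|$ is the Euclidean norm, $\mathbf 1$ is the identity, and $\sigma_3=\operatorname{diag}(1,-1)$.

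Section 2 collects linear estimates, and Section 3 contains the key estimate. Theorems \ref{main} and \ref{fail} are proved in Section 4, and Theorem \ref{rate} in Section 5. The Appendix proves two auxiliary lemmas.

\section{Linear estimates}

Let $H_q=-\frac12\pt_x^2+q\delta$ be the self-adjoint operator with domain
\[
\operatorname{Dom}(H_q)=\{u\in H^1(\R)\cap H^2(\R\setminus\{0\}):u'(0+)-u'(0-)=2qu(0)\},
\]
and let $P_c$ be the projection on its continuous subspace. If $q\ge0$, then $P_c=I$. If $q<0$, then $I-P_c$ is the projection on the eigenfunction $e_q=|q|^{1/2}e^{q|x|}$. The eigenfunction expansion reads $\F_q\F_q^*=I$ and $f(H_q)P_c=\F_q^*f(\xi^2/2)\F_q$; see \cite[Chapter I.3]{AG}. For $N\ge1$ put $\Pi_N=1_{(N^2,\infty)}(H_q)$.

\begin{lem}\label{lin}
We have
\begin{gather}
\|e^{-itH_q}P_c\phi\|_{L^4_tL^\infty_x}+N^{1/2}\sup_x\|e^{-itH_q}\Pi_N\phi(x)\|_{L^2_t}\lesssim\|\phi\|,\label{str}\\
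\sup_x\langle x\rangle^{-1/2}\|e^{-itH_q}P_c\phi(x)\|_{L^2_t}\lesssim\|\phi\|\qquad\text{if }q\ne0.\label{sm}
\end{gather}
The map $\F_q:H^{0,s}\to H^s$ is bounded for $0\le s<3/2$, $s\ne1/2$. If $s>1/2$ and $q\neq0$, then $\F_q[\phi](0)=0$.
\end{lem}

\begin{proof}
On each half line, $e^{-itH_q}P_c\phi$ is the restriction of a free wave with $L^2$ norm $\lesssim\|\phi\|$. This gives the Strichartz estimate. By Plancherel's theorem in $t$,
\[
\|e^{-itH_q}P_c\phi(x)\|_{L^2_t}^2\lesssim\int|K(x,\xi)|^2|\xi|^{-1}|\F_q[\phi](\xi)|^2d\xi .
\]
Here $|K|\le2$, and $|K|\lesssim\langle x\rangle|\xi|$ if $q\ne0$. The other two estimates follow.

On each half line $\pm\xi>0$, $\F_q[\phi]$ is the restriction of a function with $H^s$ norm $\lesssim\|\phi\|_{H^{0,s}}$. If $q\ne0$ and $s>1/2$, both functions vanish at $0$. Finally, multiplication by $1_\pm$ is bounded on $H^s$ for $s<1/2$, and on $\{f\in H^s:f(0)=0\}$ for $1/2<s<3/2$.
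\end{proof}

\begin{lem}\label{wp}
For $\phi\in L^2$ there is a unique solution of \eqref{NLS} with $u(0)=\phi$, and $\|u(t)\|$ is constant. With $C=C(q,\lambda,\|\phi\|)$ we have, for all $t$ and $N\ge1$,
\begin{equation}\label{loc}
\|u\|_{L^4(t,t+1;L^\infty)}+N^{1/2}\sup_x\|\Pi_Nu(\cdot,x)\|_{L^2(t,t+1)}+N^{-1}\|(I-\Pi_N)u(t)\|_{H^1}\le C .
\end{equation}
If $\phi\in\mathcal S$ vanishes near $0$, then $u\in C(\R;\operatorname{Dom}(H_q)\cap H^{0,1})\cap C^1(\R;L^2)$. Every sequence of solutions which is bounded in $L^2$ has a subsequence converging weakly in $L^2$, at every time, to a solution.
\end{lem}

\begin{proof}
Well-posedness and the $L^4L^\infty$ bound follow from \eqref{str} as in \cite{T}. For persistence of regularity see \cite{AN}; the weight is propagated by the usual identity $\frac d{dt}\|xu\|^2=2\Im\int x\bar u\,\pt_xu$. The term $|u|^2u$ is bounded in $L^2((t,t+1)\times\R)$. Duhamel's formula and \eqref{str} therefore give the second bound in \eqref{loc}. The third holds because the form domain of $H_q$ is $H^1$.

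For a bounded sequence $u_n$ and fixed $N$, the functions $(I-\Pi_N)u_n$ are bounded in $H^1((t,t+1)\times\R)$. By \eqref{loc}, $u_n$ is thus precompact in $L^2_{loc}(\R^2)$. Along a subsequence $u_n(0)$ converges weakly and $u_n\to u$ a.e. Then $|u_n|^2u_n\rightharpoonup|u|^2u$ in $L^2((t,t+1)\times\R)$ for every $t$, and we can pass to the limit in Duhamel's formula.
\end{proof}

\section{Nonlinear Fourier Transform on the Half Line}

In Sections 3 and 4 we take $\lambda=\pm1$, which is achieved by multiplying $u$ and $\phi_+$ by $|\lambda|^{1/2}$.

For $u\in L^1\cap L^2$ and $\zeta\in\Cp$, let $(a,b)(x;\zeta)$ solve
\begin{equation}\label{ab}
\pt_xa=ub,\qquad\pt_xb=-i\zeta b+\lambda\bar ua,\qquad(a,b)\to(1,0)\ \text{ as }x\to+\infty .
\end{equation}
By the Volterra series, $a$ and $b$ are bounded and continuous in $\Cp$ and holomorphic in $\C_+$. They depend only on $u|_{[x,\infty)}$. Put $M_x=\int_x^\infty|u|^2$ and $G=\lambda\log|a|$.

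\begin{lem}\label{jost}
On $\R$ we have $|a|^2-\lambda|b|^2=1$. In $\Cp$ we have $|a|^2\ge1+|b|^2$ if $\lambda=1$, and $|a|^2+|b|^2\le1$ if $\lambda=-1$. Moreover
\begin{gather}
|a-1|\le M_x/(\eta-M_x)\qquad(\eta>M_x),\label{a1}\\
\iint_\Omega\big(G^{3/2}+\eta^3G^3\big)\,d\xi\,d\eta\le C(\Omega,M)\qquad(\Omega\subset\C_+\text{ bounded},\ M_x\le M).\label{Gint}
\end{gather}
If $\lambda=1$, then $G$ is the Poisson integral of its boundary values, $\int_\R G\le\pi M_x$, and $G\le M_x/\eta$.
\end{lem}

\begin{proof}
The first claims follow from $\pt_x(|a|^2-\lambda|b|^2)=-2\lambda\eta|b|^2$. Young's inequality gives $\|b\|_{L^2(x,\infty)}\le\eta^{-1}M_x^{1/2}\sup_{[x,\infty)}|a|$, and \eqref{a1} follows from the equation for $a$.

The function $G$ is nonnegative and superharmonic, and $\limsup_{\eta\to\infty}\eta G(i\eta)\le M_x$ by \eqref{a1}. The Riesz representation therefore has the form
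\begin{equation}\label{riesz}
G(\zeta)=\int_{\Cp}\mathcal K(\zeta,z)\,d\mu(z),\qquad\mathcal K(\zeta,z)=\frac1{2\Im z}\log\Big|\frac{\zeta-\bar z}{\zeta-z}\Big|,\qquad\mu(\Cp)\le M_x,
\end{equation}
with $\mathcal K=\eta/|\zeta-z|^2$ for real $z$. We have $\mathcal K\le1/|\zeta-z|$ and $\eta\mathcal K\lesssim1+\log^+(\eta/|\zeta-z|)$, so Minkowski's inequality gives \eqref{Gint}. If $\lambda=1$, then $G$ is bounded and harmonic, and $d\mu=\pi^{-1}G\,d\xi$.
\end{proof}

We now attach scattering data to a profile $\varphi\in C_c^\infty(0,\infty)$. For $c\in\C$ let
\[
R(c)=\frac{\sqrt{2\pi}\,e^{i\pi/4}\,c\,e^{-\pi\lambda|c|^2/2}}{\Gamma(1+i\lambda|c|^2)},\qquad\text{so that}\qquad1-\lambda|R(c)|^2=e^{-2\pi\lambda|c|^2}.
\]
Put $\nu=|\varphi|^2$ and
\begin{equation}\label{data}
\begin{gathered}
\gamma(\xi)=-\lambda\int_0^\infty\frac{\nu(\xi+y)-\nu(\xi)1_{y<1}}y\,dy,\qquad r=R(e^{-i\pi/4}\varphi)e^{-2i\gamma},\\
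D(\zeta)=\exp\Big(-i\int_0^\infty\frac{\nu(y)}{\zeta-y}\,dy\Big).
\end{gathered}
\end{equation}
Then $r\in C_c^\infty(0,\infty)$ and $|D|\le1$ in $\Cp$. On $\R$ we have $|D|=e^{-\pi\nu}$, $1-\lambda|r|^2=|D|^{2\lambda}$ and $|Dr|\le1$.

We use the classical inverse scattering theorem for Schwartz data without eigenvalues \cite[Part I, Chapter II]{FT}, \cite{Z}. It gives, for each $T$, a potential $U=U[\varphi,T]\in\mathcal S$ with $\|U\|=\|\varphi\|$ whose functions \eqref{ab} satisfy
\begin{equation}\label{IST}
a\to D^{-\lambda},\qquad-\lambda e^{-i\xi x}\,\bar b/a\to r(\xi)e^{-iT\xi^2/2}\qquad\text{as }x\to-\infty,\quad\xi\in\R .
\end{equation}

For the rest of this section, $u$ is a solution of \eqref{NLS} in the regular class of Lemma \ref{wp}, with
\[
\|u(t)\|^2\le M,\qquad u(T,x)=U[\varphi,T](x)\quad\text{for }x\ge1 .
\]
Let $a,b$ be the functions \eqref{ab} for $u(t)$, and let $\theta=\zeta x-\zeta^2t/2$. For real $\zeta$, $t\le T$ and $x\ge1$ define
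\begin{equation}\label{W}
m=\begin{pmatrix}a&\lambda\bar b\\b&\bar a\end{pmatrix},\qquad
W=\begin{pmatrix}a&k\\b&h\end{pmatrix}=m\begin{pmatrix}1&re^{i\theta}\\0&1\end{pmatrix}.
\end{equation}

\begin{prop}\label{apriori}
The matrix $W$ extends continuously to $\Cp$ and holomorphically to $\C_+$, and $\det W=1$. On each compact subset of $\{\xi>0,\ \eta\ge0\}$,
\begin{equation}\label{b1}
|DW|\le C\quad\text{if }\lambda=-1,\qquad|k/a|\le C\quad\text{if }\lambda=1 .
\end{equation}
If $\xi_0>0$ and $\ell_0=\min(\xi_0,1)/8$, then
\begin{align}
\frac1\ell\int_{\xi_0-\ell}^{\xi_0+\ell}|Dm|^2d\xi&\le C|W(\xi_0+i\ell)|^2&&(0<\ell\le2\ell_0),\label{b2}\\
|DW(\zeta)|&\le C\eta^{-1/2}&&(\zeta\in\C_+,\ |\zeta-\xi_0|\le\ell_0).\label{b3}
\end{align}
The constants depend only on $q$, $M$ and the compact set or $\xi_0$. In particular they do not depend on $t$, $x$, $T$ or $\varphi$.
\end{prop}

The proof uses a form of Domar's theorem \cite{Do}, whose short proof is recalled in the Appendix.

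\begin{lem}\label{domar}
Let $v\ge0$ be continuous and subharmonic in an open set $\Omega\subset\C$, with $\iint_\Omega(\log^+v)^{3/2}\le C_0$. On each compact subset of $\Omega$, $v$ is bounded by a constant depending only on $C_0$ and the distance of that set to $\pt\Omega$.
\end{lem}

We shall apply it to nonnegative subharmonic functions in $\C_+$ which vanish on $\R$. Extended by zero, they are subharmonic across $\R$, so the bound holds up to the real axis.

\begin{proof}[Proof of Proposition \ref{apriori}]
\emph{Step 1: the Lax pair.} Put
\[
Q[u]=\begin{pmatrix}0&u\\\lambda\bar u&0\end{pmatrix},\qquad A=\frac{i\zeta}2\sigma_3+Q,\qquad B=-\frac\zeta2A+\frac i2\sigma_3(\pt_xQ-Q^2).
\]
On $x>0$, equation \eqref{NLS} is equivalent to $\pt_tA-\pt_xB+[A,B]=0$. Hence the systems $\pt_x\Phi=A\Phi$ and $\pt_t\Phi=B\Phi$ are compatible there, and their propagator is entire in $\zeta$. As $X\to\infty$, the quantities $u(t,X)$, $\pt_xu(t,X)$ and $\|u(t)\|_{L^1(X,\infty)}$ tend to zero locally uniformly in $t$. So for real $\zeta$ the matrix $me^{i\theta\sigma_3/2}$ solves both systems. The same is then true of
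\[
\Phi=We^{i\theta\sigma_3/2}=me^{i\theta\sigma_3/2}\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]

By \eqref{IST}, at $t=T$ we have $(k,h)=D^\lambda(k_-,h_-)$. Here $e^{-i\zeta x/2}(k_-,h_-)$ is the Jost solution for $U$ with $(k_-,h_-)\to(0,1)$ as $x\to-\infty$. The functions $k_-,h_-$ are bounded and continuous in $\Cp$ and holomorphic in $\C_+$. If $\lambda=-1$, then $|k_-|\le1$. Applying the propagator, we obtain the extension of $W$ for all $t\le T$ and $x\ge1$. The two systems and the identity $\det W=1$ persist in $\Cp$.

In Steps 2 and 3, $\zeta$ lies in a bounded subset of $\C_+$ on which $\xi\ge c>0$. Put $\rho=\Phi_{12}/\Phi_{11}=e^{-i\theta}k/a$, and note that $|e^{-i\theta}|=e^{\eta x-\xi\eta t}$.

\emph{Step 2: \eqref{b1} for $\lambda=-1$.} First let $x=1$. Put $t_j=\min(t+j,T)$ and $G_j=G(t_j)+G(t_{j+1})$. The Hermitian part of $B$ is $\frac{\xi\eta}2\sigma_3-\frac{i\eta}2Q$. By \eqref{loc}, the propagator $S_j$ from $t_j$ to $t_{j+1}$ is therefore uniformly bounded. Since $\det\Phi=1$,
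\[
|\rho(t_{j+1})-\rho(t_j)|=\frac{|(S_j)_{12}|}{|\Phi_{11}(t_j)\Phi_{11}(t_{j+1})|}\lesssim e^{G_j-\xi\eta t_j}.
\]
Also $|D\rho(T)|\lesssim e^{G(T)-\xi\eta T}$. Summing, and using $|a|,|D|\le1$, we find at time $t$
\[
|Dk|\lesssim\sum_{j\ge0}e^{G_j-\xi\eta j}\lesssim\eta^{-1}\exp\sup_{j\ge0}\Big(G_j-\frac{\xi\eta j}2\Big).
\]
The identity $ah-bk=1$ gives $|Dh|\le e^{G_0}(1+|Dk|)$. As $X-Y\le X^3/Y^2$ for $X\ge0$ and $Y>0$, the subharmonic function $v=\log^+|D\,(k,h)|$ satisfies
\[
v\le C+\log^+\frac1\eta+2G_0+C\eta^{-2}\sum_{j\ge1}j^{-2}G_j^3 .
\]
By \eqref{Gint}, $\iint\eta^5v\le C$. Since $\log^+v\le\log^+(\eta^5v)+5\log^+(1/\eta)$, we get $\iint(\log^+v)^{3/2}\le C$.

On $\R$ the matrix $m$ is unitary, so $|k|^2+|h|^2=1+|r|^2=|D|^{-2}$ and $v=0$. Lemma \ref{domar} gives \eqref{b1} for $x=1$. It follows for all $x\ge1$, because $\pt_x(|k|^2+|h|^2)=-2\eta|k|^2\le0$.

\emph{Step 3: \eqref{b1} for $\lambda=1$.} Now $|1/a|\le1$ and $|b/a|\le1$, and $|k/a|\le2$ on $\R$. At $t=T$ the maximum principle gives $|k/a|\le2$ in $\C_+$. The Lax pair yields
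\begin{equation}\label{rho}
\pt_x\rho=ue^{-i\theta}a^{-2},\qquad\pt_t\rho=\tfrac12(i\pt_xu-\zeta u)e^{-i\theta}a^{-2}.
\end{equation}
Take $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. Integrating by parts and using $|\pt_xa^{-2}|\le2|u|$, we get
\[
\Big|\pt_t\int\chi\rho\,dx\Big|+\Big|\rho(t,1)-\int\chi\rho\,dx\Big|\lesssim e^{-\xi\eta t}.
\]
Integration from $t$ to $T$ gives $|k/a|\lesssim1/\eta$ at $x=1$. By the first equation in \eqref{rho}, for $x\ge1$,
\[
|k/a|(t,x)\le|k/a|(t,1)+\int_1^xe^{-\eta(x-x')}|u(t,x')|\,dx'\lesssim1/\eta .
\]
Now apply Lemma \ref{domar} to $\log^+|k/(2a)|$.

\emph{Step 4: \eqref{b2} and \eqref{b3}.} For $\lambda=-1$ they follow from \eqref{b1} and $|m|=\sqrt2\le|W|$. Let $\lambda=1$. By \eqref{b1} and $ah-bk=1$ we have $|W|\lesssim|a|$ on compact subsets of $\{\xi>0,\ \eta\ge0\}$. The harmonic function $\Psi=2\Re(ah)-1$ satisfies on $\R$
\[
\Psi=|a|^2+|b|^2+2\Re(re^{i\theta}ab)\ge(1-|r|)(|a|^2+|b|^2)\ge\tfrac14|Dm|^2 .
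\]
So $\max(-\Psi,0)$ is subharmonic, vanishes on $\R$, and is locally bounded by $Ce^{2G}$. By \eqref{Gint} and Lemma \ref{domar}, $\Psi+C\ge0$ in the half disc $|\zeta-\xi_0|\le4\ell_0$.

Apply the Poisson formula to $\Psi+C$ in the half disc of radius $2\ell$, at the point $\xi_0+i\ell$. The kernel is $\gtrsim1/\ell$ on $I_\ell=(\xi_0-\ell,\xi_0+\ell)$. This proves \eqref{b2}.

With $\ell=2\ell_0$ we obtain $\int_{I_{2\ell_0}}|Da|^2\le C$. The function $\log|Da|$ is the Poisson integral of its boundary values. If $|\zeta-\xi_0|\le\ell_0$, then $\R\setminus I_{2\ell_0}$ contributes at most $C$ to this integral, since $\int_\R G\le\pi M$. Jensen's inequality now gives $|Da(\zeta)|^2\lesssim1+\eta^{-1}\int_{I_{2\ell_0}}|Da|^2$, which proves \eqref{b3}.
\end{proof}

We shall compare $W$ with its analogue for the potential $ce^{iy^2/2}$. For a $2\times2$ matrix $X$ put
\[
X^\sharp=\begin{pmatrix}\bar X_{22}&\lambda\bar X_{21}\\\lambda\bar X_{12}&\bar X_{11}\end{pmatrix},\qquad\mathcal G=\{X:X^\sharp=X,\ \det X=1\}.
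\]
The involution $\sharp$ is antilinear and multiplicative. The set $\mathcal G$ is a group, and it contains $m$ and $e^{i\beta\sigma_3}$ for real $\beta$. The following classical fact is verified in the Appendix.

\begin{lem}\label{model}
Let $c\in\C$ and $\kappa=\lambda|c|^2$. There are matrices $W_c(y,z)$, entire in $z$, and $m_c(y,z)\in\mathcal G$, defined for real $z$, which are continuous in $(c,y,z)$ and satisfy
\[
W_c=m_c\begin{pmatrix}1&R(c)e^{i(zy-z^2/2)}\\0&1\end{pmatrix}\quad(z\in\R),\qquad\pt_ym_c(y,0)=Q[ce^{iy^2/2}]\,m_c(y,0).
\]
Uniformly for bounded $c$ and $0\le y\le1$, the matrices $W_c^{\pm1}$ are bounded in $\Cp$, the matrices $m_c^{\pm1}$ are bounded on $\R$, and $W_c=(-z)^{i\kappa\sigma_3}+o(1)$ as $z\to i\infty$. Here $\arg(-z)\in[-\pi,0]$.
\end{lem}

\section{Construction of Solutions with Prescribed Profile}

To prove Theorem \ref{main} we may assume $0<s<1/2$. Then $\varphi\in H^s$ by Lemma \ref{lin}. Choose $\varphi_n\in C_c^\infty(\R\setminus\{0\})$ with $\|\varphi_n-\varphi\|_{H^s}\le2^{-n}$. Let $\chi_+$ be smooth, with $0\le\chi_+\le1$, $\chi_+=0$ on $x\le1/2$ and $\chi_+=1$ on $x\ge1$. Let $u_n$ be the solution with
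\[
u_n(n,x)=\sum_\pm\chi_+(\pm x)\,U[1_+\varphi_n(\pm\,\cdot),n](\pm x).
\]
Then $\|u_n(t)\|\le\|\varphi_n\|$, and Section 3 applies with $T=n$ to both $u_n(t,x)$ and $u_n(t,-x)$. Let $u_{ap,n}$ be \eqref{uap} with $\varphi_n$ in place of $\varphi$.

\begin{prop}\label{unif}
We have $\sup_{n\ge t}\|u_n(t)-u_{ap,n}(t)\|\to0$ as $t\to\infty$.
\end{prop}

We prepare the proof with two lemmas. Let $\nu_n,\gamma_n,r_n,D_n$ be the functions \eqref{data} for $1_+\varphi_n$, and put $\sigma=s/4$.

\begin{lem}\label{good}
For almost every $\xi_0>0$, we have $\varphi_n(\xi_0)\to\varphi(\xi_0)$, the sequence $\gamma_n(\xi_0)$ converges, and
\begin{equation}\label{hol}
\sup_n\int_{-1}^1\frac{|f_n(\xi_0+y)-f_n(\xi_0)|}{|y|^{1+\sigma}}\,dy<\infty\qquad\text{for }f_n=\varphi_n,\ \nu_n,\ \gamma_n .
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $f=\nu_{n+1}-\nu_n$ satisfies $\|f\|_{L^1}\lesssim2^{-n}$ and $\|f(\cdot+y)-f\|_{L^1}\lesssim2^{-n}|y|^s$. Note that $\int_0^1\min(|y|,y')^s\,dy'/y'\lesssim|y|^{s/2}$ for $|y|\le1$. Hence, for a bounded interval $I$ and each of the three sequences, $f=f_{n+1}-f_n$ satisfies
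\[
\|f\|_{L^1(I)}+\sup_{|y|\le1}|y|^{-s/2}\|f(\cdot+y)-f\|_{L^1(I)}\lesssim2^{-n}.
\]
Sum over $n$ and apply Tonelli's theorem.
\end{proof}

We call these points $\xi_0$ \emph{good}. Fix one, and drop the index $n$ from $\nu,\gamma,r,D$ for the moment. For $1\le t\le n$ and $0\le y\le1$, with $\xi_0t\ge1$, put
\begin{gather*}
c=e^{-i\pi/4}\varphi_n(\xi_0),\qquad\kappa=\lambda|c|^2,\qquad x=\xi_0t+\sqrt t\,y,\qquad z=\sqrt t\,(\zeta-\xi_0),\\
\omega=\xi_0x-\tfrac12\xi_0^2t-\kappa\log t,\qquad J=e^{i\omega\sigma_3/2},\qquad\Lambda=t^{-i\kappa/2}e^{i\gamma(\xi_0)}.
\end{gather*}
Define $\Delta$ and $d$ by
\[
\Delta(\zeta)=\exp\Big(i\lambda\int_{\xi_0}^\infty\frac{\nu(\xi')}{\zeta-\xi'}\,d\xi'\Big)=(-z)^{i\kappa}\Lambda\,d(\zeta).
\]
Explicitly, with $f=(\nu-\nu(\xi_0)1_{(\xi_0,\xi_0+1)})1_{(\xi_0,\infty)}$,
\begin{equation}\label{d}
\log d(\zeta)=i\lambda\int f(\xi')\Big(\frac1{\zeta-\xi'}-\frac1{\xi_0-\xi'}\Big)d\xi'-i\kappa\log(1+\xi_0-\zeta).
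\end{equation}
Thus $d$ is continuous in $\Cp$ for $|\zeta-\xi_0|<1$, and $d(\xi_0)=1$. Also $|d^{\pm1}|\lesssim|D|^{-1}$, since $|\Delta^{\pm1}|\le|D|^{-1}$. Finally put
\[
E(\zeta)=J^{-1}W(t,x;\zeta)\,(\Lambda d(\zeta))^{-\sigma_3}J\,W_c(y,z)^{-1}.
\]

\begin{lem}\label{local}
We have $E(\xi_0)\in\mathcal G$. There is $C$, independent of $n$, $t$ and $y$, such that
\[
|E(\xi_0)|\le C,\qquad|E(\xi_0+i\ell)-E(\xi_0)|\le C\ell^{\sigma/4}\qquad(0<\ell\le\ell_0/2).
\]
\end{lem}

\begin{proof}
Write $I_\ell=(\xi_0-\ell,\xi_0+\ell)$. We use the following property of Cauchy integrals. Let $0<\tau<1$, $\|f\|_{L^1}\lesssim1$, and $\int_{I_\ell}|f|\lesssim\ell^{1+\tau}$ for $\ell\le1$. Then $F(\zeta)=\int f(\xi')(\zeta-\xi')^{-1}d\xi'$ satisfies
\begin{equation}\label{cauchy}
\begin{gathered}
|F(\xi_0+i\ell)-F(\xi_0)|\lesssim\ell^\tau,\\
|F(\xi+i0)-F(\xi_0)|\lesssim\ell^{\tau/2}\quad\text{on }I_\ell,\text{ outside a set of measure }O(\ell^{1+\tau/2}).
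\end{gathered}
\end{equation}
Indeed, the part of $f$ outside $I_{2\ell}$ contributes $O(\ell^\tau)$ to both differences, by summation over dyadic intervals. The part inside contributes $O(\ell^\tau)$ at $\xi_0$ and at $\xi_0+i\ell$. On $\R$ it is handled by the weak type $(1,1)$ inequality.

By \eqref{hol} and \eqref{d}, both estimates in \eqref{cauchy} hold with $\tau=\sigma$ for $\log d$. They also hold for $\log D$, as one sees by subtracting $\nu(\xi_0)1_{I_1}$ from $\nu$.

Put $g=(D/D(\xi_0))^3$ and $X=gE$. The function $X$ is holomorphic in the half disc $|\zeta-\xi_0|<\ell_0$ and continuous on its closure. Since $|D(\xi_0)|\gtrsim1$, \eqref{b3} gives $|X|\lesssim\eta^{-1/2}$ there. On the segment $\zeta=\xi_0+i\ell$ we have $|X|\sim|W|$.

For real $\zeta$ we use \eqref{W}, Lemma \ref{model} and the identity $\theta-\omega=zy-z^2/2+\kappa\log t$. They give
\begin{equation}\label{Ereal}
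E=\tilde m\,Y\,m_c^{-1},\qquad\tilde m=J^{-1}m\Lambda^{-\sigma_3}J\in\mathcal G,
\end{equation}
where
\[
Y=d^{-\sigma_3}\begin{pmatrix}1&\big(re^{2i\gamma(\xi_0)}d^2-R(c)\big)e^{i(zy-z^2/2)}\\0&1\end{pmatrix}.
\]
By \eqref{data}, $Y(\xi_0)=\mathbf1$. Hence $E(\xi_0)\in\mathcal G$.

The matrix $|g|\tilde mm_c^{-1}$ is fixed by $\sharp$. Therefore
\[
|X-X^\sharp|\lesssim|Dm|\,\Theta,\qquad\Theta=|D|^{-1}\big|gY-|g|\mathbf1\big| .
\]
Since $|Y|\lesssim|D|^{-2}$, we have $\Theta\lesssim1$. By \eqref{hol} and \eqref{cauchy}, outside a subset of $I_\ell$ of measure $O(\ell^{1+\sigma/2})$, each of $\varphi_n$, $\gamma$, $\log D$, $\log d$ differs from its value at $\xi_0$ by $O(\ell^{\sigma/2})$. At such points $\Theta\lesssim\ell^{\sigma/2}$, because $R$ is smooth. Hence $\int_{I_\ell}\Theta^2\lesssim\ell^{1+\sigma/2}$. By \eqref{b2} and the Cauchy-Schwarz inequality,
\begin{equation}\label{jump}
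\int_{I_\ell}|X-X^\sharp|\,d\xi\lesssim\ell^{1+\sigma/4}|X(\xi_0+i\ell)|\qquad(0<\ell\le\ell_0).
\end{equation}

Extend $X$ holomorphically to the lower half disc by $X(\bar\zeta)^\sharp$. Cauchy's formula gives
\begin{equation}\label{rep}
X(\zeta)=X_0(\zeta)+\frac1{2\pi i}\int_{I_{\ell_0}}\frac{X(\xi')-X(\xi')^\sharp}{\xi'-\zeta}\,d\xi',
\end{equation}
where $X_0$ is the Cauchy integral over the circle. Since $|\eta|^{-1/2}$ is integrable on the circle, $|X_0|+|X_0'|\lesssim1$ for $|\zeta-\xi_0|\le\ell_0/2$.

Let $Z=\sup_{0<\ell\le\ell_0}|X(\xi_0+i\ell)|$, which is finite, and let $\ell_1\le\ell_0/2$. For $\ell\ge\ell_1$ we use $|X|\lesssim\eta^{-1/2}$. For $\ell<\ell_1$ we split the integral in \eqref{rep} at $|\xi'-\xi_0|=\ell_1$. We apply \eqref{jump} dyadically to the inner part, and with $\ell=\ell_0$ to the outer part. The result is
\[
Z\le C\ell_1^{-1}+C\ell_1^{\sigma/4}Z .
\]
A small choice of $\ell_1$ gives $Z\lesssim1$. Now \eqref{jump} shows that \eqref{cauchy} applies to the integral in \eqref{rep}, with $\tau=\sigma/4$. Since $g(\xi_0+i\ell)=1+O(\ell^\sigma)$, the lemma follows.
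\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
Take any sequence of pairs $(n,t)$ with $n\ge t\to\infty$. It suffices to prove convergence along a subsequence. We restore the index $n$, and write $\nu,r,D,\Delta,c$ for the limits of the corresponding quantities. Thus $\nu=1_+|\varphi|^2$, $r_n\to r$ a.e., and $1-\lambda|r|^2=e^{-2\pi\lambda\nu}$. For $\xi_0>0$ and $0\le y\le1$ put
\[
V_n(\xi_0,y)=\sqrt t\,e^{-i\omega}u_n(t,\xi_0t+\sqrt t\,y),\qquad a_n(\zeta)=a(t,\xi_0t;\zeta).
\]

\emph{Step 1: weak limits.} Let $\xi_0$ be good, and suppose that $V_n(\xi_0,\cdot)\rightharpoonup V$ in $L^2(0,1)$ along a subsequence. We claim that
\begin{equation}\label{V}
V=e^{2i\beta}ce^{iy^2/2}\ \text{ for some }\beta\in\R,\qquad\text{and that $\beta=0$ if $a_n\to\Delta$ in $\C_+$.}
\end{equation}

Fix $\zeta=\xi_0+i\ell$ with $0<\ell\le\ell_0/2$, and let $I=[\xi_0t,x_1]$ with $x_1=\xi_0t+\sqrt t$. Then $\|u_n(t)\|_{L^2(I)}=O(t^{-1/4})$, and $a,b$ are bounded by Lemma \ref{jost}. By \eqref{ab},
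\[
b(x)=e^{i\zeta(x_1-x)}b(x_1)-\lambda\int_x^{x_1}e^{i\zeta(x'-x)}\bar u_na\,dx' .
\]
So $\|b\|_{L^2(I)}$ is bounded, and $b\to0$ for each fixed $y<1$. Since $\pt_xa=u_nb$, also $a-a_n\to0$ on $I$.

By Lemmas \ref{model} and \ref{local}, $E(\zeta)=J^{-1}W\Delta_n^{-\sigma_3}J+o(1)$. Thus the first column of $E(\zeta)$ is $(a_n/\Delta,0)+o(1)$ for each $y<1$. Now let $\ell\to0$, using Lemma \ref{local} and $E(\xi_0)\in\mathcal G$. Along a further subsequence we find $E(\xi_0)\to e^{i\beta\sigma_3}$ for all $y\in[0,1)$. Here $\beta$ does not depend on $y$, and $\beta=0$ if $a_n\to\Delta$.

By \eqref{Ereal}, $\tilde m=\tilde m(y;\xi_0)$ therefore converges boundedly to $e^{i\beta\sigma_3}m_c(y,0)$. By \eqref{ab} it satisfies $\pt_y\tilde m=Q[V_n]\tilde m$. Passing to the limit in the integrated form of this equation gives \eqref{V}.

\emph{Step 2: the mass.} By Step 1, $\liminf\|V_n(\xi_0,\cdot)\|^2\ge|\varphi(\xi_0)|^2$ for a.e.\ $\xi_0>0$. The same holds for the function $V_n^-$ built from $u_n(t,-x)$, with $\varphi(-\xi_0)$ on the right. By Fubini's theorem,
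\[
\int_0^\infty\big(\|V_n(\xi_0,\cdot)\|^2+\|V_n^-(\xi_0,\cdot)\|^2\big)d\xi_0\le\|u_n(t)\|^2\le\|\varphi\|^2+o(1).
\]
Hence, as in Scheff\'e's lemma, $\|V_n(\xi_0,\cdot)\|^2\to\nu(\xi_0)$ in $L^1(0,\infty)$. We pass to a subsequence along which this convergence also holds a.e. For every $\xi_0>0$ it follows that
\begin{equation}\label{Mstar}
\limsup\int_{\xi_0t}^\infty|u_n(t,x)|^2dx\le M_*:=\int_{\xi_0}^\infty\nu .
\end{equation}

\emph{Step 3: $a_n\to\Delta$.} By Lemma \ref{jost}, $(a_n)$ is a normal family. Let $a_\infty$ be a limit point. At $x=\xi_0t$ put
\[
F_n=e^{-i\theta}k/a\quad\text{if }\lambda=1,\qquad F_n=e^{-i\theta}D_nk\quad\text{if }\lambda=-1 .
\]
By \eqref{b1}, $|F_n|\lesssim e^{-(\xi-\xi_0)\eta t}$ on compact subsets of $\{\xi>\xi_0,\ \eta\ge0\}$. The $F_n$ are holomorphic, so by Stokes' formula their boundary values tend weakly to $0$ on $(\xi_0,\infty)$.

Let $\lambda=1$. On $\R$ we have $\log|a_n|=-\frac12\log(1-|r_n-F_n|^2)$, and $r_n-F_n\rightharpoonup r$ on $(\xi_0,\infty)$. The function $\varrho\mapsto-\log(1-|\varrho|^2)$ is convex. By the Poisson formula and weak lower semicontinuity, $|a_\infty|\ge|\Delta|$ in $\C_+$.

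Let $\lambda=-1$. On $\R$ we have $D_n\bar be^{-i\theta}=D_nr_na_n-F_n$. Here $D_n\to D$ in measure, by the weak type $(1,1)$ inequality. Also $D\neq0$ a.e., $|D_nr_n|\le1$, and $a_n\to a_\infty$ weak-$*$. Therefore $\bar be^{-i\theta}\to ra_\infty$ weak-$*$ on $(\xi_0,\infty)$. From $|a_n|^2+|b|^2=1$ we get $|a_\infty|^2(1+|r|^2)\le1$ there, that is, $|a_\infty|\le e^{-\pi\nu}$. Elsewhere $|a_\infty|\le1$. Hence $|a_\infty|\le|\Delta|$ in $\C_+$.

In both cases $\lambda\log|a_\infty/\Delta|$ is nonnegative and superharmonic. We have $\eta\lambda\log|\Delta(i\eta)|\to M_*$ as $\eta\to\infty$. By \eqref{a1} and \eqref{Mstar}, $\lambda\log|a_\infty/\Delta|$ is therefore $o(1/\eta)$ at $i\eta$. As in \eqref{riesz}, it vanishes identically. So $a_\infty/\Delta$ is constant, and it equals $1$ by \eqref{a1}.

\emph{Step 4: conclusion.} By Steps 1--3, for a.e.\ $\xi_0$ the functions $V_n(\xi_0,\cdot)$ converge weakly to $e^{-i\pi/4}\varphi(\xi_0)e^{iy^2/2}$, and their norms converge to $|\varphi(\xi_0)|$. So the convergence is strong. By Step 2 it holds in $L^2((0,\infty)\times(0,1))$.

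If $u_n$ is replaced by $u_{ap,n}$, then $V_n$ becomes
\[
e^{-i\pi/4}\varphi_n(\xi_0+y/\sqrt t)\,e^{iy^2/2}\exp\big(-i\lambda\{\nu_n(\xi_0+y/\sqrt t)-\nu_n(\xi_0)\}\log t\big).
\]
This has the same limit, since $\|\nu_n(\cdot+y/\sqrt t)-\nu_n\|_{L^1}\lesssim t^{-s/2}$. Thus $u_n(t)-u_{ap,n}(t)\to0$ in $L^2(x>\sqrt t)$. By symmetry the same is true in $L^2(x<-\sqrt t)$. The mass of $u_{ap,n}$ in $|x|<\sqrt t$ tends to zero. So does that of $u_n$, because $\|u_n\|\le\|u_{ap,n}\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wp}, a subsequence of $(u_n)$ converges weakly at every time to a solution $u$. For fixed $t$ we have $u_{ap,n}(t)\to u_{ap}(t)$ in $L^2$. Hence
\[
\|u(t)-u_{ap}(t)\|\le\sup_{n\ge t}\|u_n(t)-u_{ap,n}(t)\|,
\]
and Proposition \ref{unif} gives \eqref{ac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Let $\varepsilon>0$, and define $t_j$ by $\log t_j=2^{j-1}\varepsilon^{-2}$. Choose powers of two $N_j\ge t_j^4N_{j-1}$, with $N_0=1$. Take $\chi\in C_c(0,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,3]$. Put
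\[
\varphi(\xi)=\varepsilon\chi(\xi)\Big(2+\sum_{j\ge1}2^{-j}\cos(2\pi N_j\xi)\Big)^{1/2},\qquad\phi_+=\F_q^*\varphi,\qquad y_j=\frac1{2N_j}.
\]
Translation by $y_j$ changes the sign of the $j$-th term of the series and fixes all later terms. So for $1\le\xi\le2$,
\[
|\varphi(\xi+y_j)|^2-|\varphi(\xi)|^2=-2^{1-j}\varepsilon^2\cos(2\pi N_j\xi)+O(t_j^{-4}).
\]
Uniformly for $t_j\le t\le t_j+1$ and $t\le x\le2t$, it follows that
\[
u_{ap}(t,x+ty_j)=\big(e^{i\lambda\cos(2\pi N_jx/t)}+o(1)\big)u_{ap}(t,x).
\]
Since $|\varphi|\ge\varepsilon$ on $[1,2]$, the quantity
\[
\mathcal I_j(v)=\int_{t_j}^{t_j+1}\int_t^{2t}|v(t,x+ty_j)-v(t,x)|^2\,dx\,dt
\]
satisfies $\liminf_j\mathcal I_j(u_{ap})>0$. On the other hand, for any solution $u$, \eqref{loc} with $N=t_j^2$ gives
\[
\mathcal I_j(u)\lesssim t_j/N+(t_jy_jN)^2\to0 .
\]
So \eqref{ac} cannot hold.
\end{proof}

\section{Rate of Convergence and Uniqueness}

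In this section we prove Theorem \ref{rate}. We first regularize the profile. Let $\chi\in C_c^\infty(-2,2)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $t\ge2$ put $p=-it^{-1/2}\pt_\xi$ and
\[
\varphi_t=(1-\chi(\sqrt t\,\xi))\,\chi(p)\varphi,\qquad w=\varphi_te^{-i\lambda|\varphi_t|^2\log t},\qquad\tilde u=\mathcal Mw,
\]
where $\mathcal Mf=(it)^{-1/2}e^{ix^2/2t}f(t,x/t)$. The factor $1-\chi(\sqrt t\,\xi)$ is omitted if $q=0$. If $q\ne0$, then $\tilde u$ vanishes for $|x|\le\sqrt t$, and $|\varphi(\xi)|\lesssim|\xi|^{s-1/2}$ by Lemma \ref{lin}. Together with Bernstein's inequality this gives
\begin{align*}
\|\varphi_t-\varphi\|+\|t\pt_t\varphi_t\|+\|p^2\varphi_t\|&\lesssim t^{-s/2},\\
\|\varphi_t-\varphi\|_{L^\infty}+\|t\pt_t\varphi_t\|_{L^\infty}+\|p\varphi_t\|_{L^\infty}+\|p^2\varphi_t\|_{L^\infty}&\lesssim t^{1/4-s/2}.
\end{align*}
Recall that $(i\pt_t+\frac12\pt_x^2)\mathcal M=\mathcal M(i\pt_t-\frac1{2t}p^2)$ and $\|pf\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|p^2f\|$. With $F=(i\pt_t-H_q)\tilde u-\lambda|\tilde u|^2\tilde u$ we therefore have
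\begin{gather}
t\|F(t)\|+\|\tilde u(t)-u_{ap}(t)\|+\|\tilde u-u_{ap}\|_{L^4(t,\infty;L^\infty)}\lesssim t^{-s/2}\log^2t,\label{err}\\
\|w\|_{L^\infty}\lesssim1,\qquad\|pw\|_{L^\infty}+\|p^2w\|_{L^\infty}+\|it\pt_tw-\lambda|w|^2w\|_{L^\infty}\to0\quad(t\to\infty).\label{slow}
\end{gather}
Let $\mathcal U(t,\tau)$ be the real linear propagator on $L^2$ of
\begin{equation}\label{linz}
i\pt_tv=H_qv+\lambda(2|\tilde u|^2v+\tilde u^2\bar v).
\end{equation}

\begin{prop}\label{grow}
For every $\epsilon>0$ we have $\|\mathcal U(t,\tau)\|_{L^2\to L^2}\le C_\epsilon(\tau/t)^\epsilon$ for $2\le t\le\tau$.
\end{prop}

For $q=0$ a bound of this form, and the correction at high frequencies used below, are due to Shen-Wu \cite{SW}. The correction at low frequencies is modelled on the energy of Kawamoto-Mizutani \cite{KM}; see Banica-Vega \cite{BV} for constant profiles. We combine them in a single energy which does not see the defect.

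\begin{proof}
Let $\epsilon$ be small. Below, $C$ does not depend on $\epsilon$, and $o(1)$ refers to $t\to\infty$ with $\epsilon$ fixed. Write $v=\mathcal Mf$.

If $q\ne0$, then $\varphi(0)=0$. So there is a smooth function $\vartheta(\xi)\in[0,1]$, vanishing near $0$ and equal to $1$ for $|\xi|\ge1$, such that $(1-\vartheta^2)|w|^2\le\epsilon$ for large $t$. If $q=0$, take $\vartheta=1$. Put $g=\vartheta f$, and for a real even function $\mathsf m$ put $\mathcal B[\mathsf m]=\int w^2\bar g\,\mathsf m(p)\bar g\,d\xi$. Then
\begin{gather*}
it\pt_tg=\tfrac12p^2g+\lambda(2|w|^2g+w^2\bar g)+\mathcal R,\qquad\|\langle p\rangle^{-1}\mathcal R\|=o(1)\|f\|,\\
t\pt_t\|f\|^2=2\lambda\Im\mathcal B[1]+O(\epsilon)\|f\|^2 .
\end{gather*}
Note that $t\pt_t\mathsf m(p)=-\frac12p\,\mathsf m'(p)$. For $\mathsf m\in C_c(\R)$, the commutators of $\mathsf m(p)$ with $w$ and $\bar w$ are $o(1)$ in operator norm. This follows from \eqref{slow} for smooth $\mathsf m$, and then in general by uniform approximation.

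Let $L=1+8|\lambda|\sup_t\|w\|_{L^\infty}^2$ and $\mu_0=\epsilon^{-2L}$. Define
\[
\mu(p)=\min\{\mu_0,\max\{1,|\epsilon p|^{-L}\}\},\qquad n(p)=p^{-2}(1-\chi(2\epsilon p)).
\]
Let $\chi_0\ge0$ be smooth, even and nonincreasing in $|p|$, equal to $1$ for $|p|\le\epsilon$ and to $0$ for $|p|\ge2^{1/L}\epsilon$. Then $\mu_0\chi_0^2\le2\mu$. The function $\mu_1=\mu-\mu_0\chi_0^2-p^2n$ is continuous, and $|\mu_1|\le2\mu1_\Sigma$, where $\Sigma=\{\epsilon\le|p|\le1/\epsilon\}$. With $\varrho=\Re(\bar wg)$, set
\[
\mathcal E=\|f\|^2+\langle(\mu(p)-1)g,g\rangle+\epsilon^{-2}\mu_0\|\chi_0(p)\varrho\|^2+2\lambda\Re\mathcal B[n].
\]
Since $|n|+|pn'|\le C\epsilon^2$, we have $\frac12\|f\|^2\le\mathcal E\le C_\epsilon\|f\|^2$. Moreover
\begin{equation}\label{low}
\mu_0\|\chi_0\varrho\|\|\chi_0g\|\le\epsilon\mu_0\big(\epsilon^{-2}\|\chi_0\varrho\|^2+\|\chi_0g\|^2\big)\le C\epsilon\mathcal E .
\end{equation}

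We differentiate $\mathcal E$. This is legitimate for $L^2$ solutions, since the multipliers $\mu-1$, $\chi_0$ and $n$ gain two derivatives. Up to errors $(O(\epsilon)+o(1))\|f\|^2$,
\begin{align*}
t\pt_t\big(\|f\|^2+\langle(\mu-1)g,g\rangle\big)&=\tfrac L2\langle\mu1_\Sigma g,g\rangle+2\lambda\Im\big(\mathcal B[\mu_1]+\mu_0\mathcal B[\chi_0^2]+\mathcal B[p^2n]\big),\\
t\pt_t\,2\lambda\Re\mathcal B[n]&=-2\lambda\Im\mathcal B[p^2n].
\end{align*}
Thus the terms $\mathcal B[p^2n]$ cancel. Commuting $|\mu_1|^{1/2}(p)$ with $w^2$, and using the choice of $L$, we get
\[
|2\lambda\mathcal B[\mu_1]|\le\tfrac L2\langle\mu1_\Sigma g,g\rangle+o(1)\|f\|^2 .
\]
Since $\Im(Z^2)=2\Re Z\Im Z$, we also have $|\Im\mathcal B[\chi_0^2]|\le C\|\chi_0\varrho\|\|\chi_0g\|+o(1)\|f\|^2$.

Finally, by \eqref{slow} the potential terms contribute $-2i\lambda|w|^2\varrho$ to $t\pt_t(\bar wg)$, up to $o(1)\|f\|$ in $L^2$. This is purely imaginary, so it drops out of $t\pt_t\varrho$. As $-p\chi_0\chi_0'\ge0$ and $\|p^2\chi_0g\|\le4\epsilon^2\|\chi_0g\|$, we obtain
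\[
t\pt_t\|\chi_0\varrho\|^2\ge-C\epsilon^2\|\chi_0\varrho\|\|\chi_0g\|-o(1)\|f\|^2 .
\]
Adding these estimates and using \eqref{low}, we find $t\pt_t\mathcal E\ge-C\epsilon\mathcal E$ for $t\ge T_\epsilon$. On $[2,T_\epsilon]$ we use Gronwall's inequality. Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $1/4<\alpha<s/2$. We look for $v=u-\tilde u$ as a fixed point of
\[
\mathcal T[v](t)=\int_t^\infty\mathcal U(t,\tau)\,i\big(\mathcal N(v)-F\big)(\tau)\,d\tau,\qquad\mathcal N(v)=\lambda\big(2\tilde u|v|^2+\bar{\tilde u}v^2+|v|^2v\big).
\]
With $I_t=[t,2t]$, put
\[
\|v\|_t=\|v\|_{L^\infty(I_t;L^2)}+\|v\|_{L^4(I_t;L^\infty)}+\sup_x\langle x\rangle^{-1/2}\|v(\cdot,x)\|_{L^2(I_t)},
\]
where the last term is included only if $q<0$. Let $\mathbf X$ be the space of $v\in C([T,\infty);L^2)$ for which $\|v\|_{\mathbf X}=\sup_{t\ge T}t^\alpha\|v\|_t$ is finite.

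For $v$ in a bounded subset of $\mathbf X$, H\"older's inequality gives
\[
\|\mathcal N(v)\|_{L^1(I_t;L^2)}\lesssim t^{1/4-2\alpha}+t^{1/2-3\alpha}\lesssim t^{1/4-2\alpha}.
\]
By \eqref{err}, Proposition \ref{grow} and dyadic summation,
\[
\|\mathcal T[v](t)\|\lesssim\varpi(t):=t^{1/4-2\alpha}+t^{-s/2}\log^2t .
\]
Now regard the potential terms in \eqref{linz} as a source, whose $L^1(I_t;L^2)$ norm is $\lesssim\varpi(t)$. Lemma \ref{lin} then gives $\|P_c\mathcal T[v]\|_t\lesssim\varpi(t)$.

If $q<0$, we must also estimate $\beta(t)=\langle\mathcal T[v](t),e_q\rangle$, which tends to zero. All source terms except $\lambda|v|^2v$ are supported in $|x|\ge\sqrt t$. So they contribute $O(e^{-c\sqrt t})$ to $|\beta(t)|$, for some $c>0$. For the remaining term,
\begin{equation}\label{bs}
\int_{I_t}|\langle|v|^2v,e_q\rangle|\,d\tau\lesssim\|v\|_t\|v\|_{L^4(I_t;L^\infty)}^2 .
\end{equation}
Hence $|\beta(t)|\lesssim t^{-3\alpha}$ and $\|\beta e_q\|_t\lesssim t^{1/2-3\alpha}$. In all cases we conclude that $\|\mathcal T[v]\|_t\lesssim\varpi(t)$.

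The same estimates give
\begin{equation}\label{contr}
\|\mathcal T[v_1]-\mathcal T[v_2]\|_{\mathbf X}\lesssim T^{1/4-\alpha}\|v_1-v_2\|_{\mathbf X}
\end{equation}
on bounded sets. So for large $T$, $\mathcal T$ is a contraction of the unit ball of $\mathbf X$. The resulting solution $u=\tilde u+v$ extends to all times by Lemma \ref{wp}. Choose $\alpha$ so close to $s/2$ that $2\alpha-1/4\ge s/2$. Then $\varpi(t)\lesssim t^{-s/2}\log^2t$, and the asserted rate follows from \eqref{err} and \eqref{loc}. All constants above are uniform for $\phi_+$ in a bounded subset of $H^{0,s}$.

For uniqueness, let $u$ satisfy \eqref{class}. We may assume $\alpha<s/2$. By Proposition \ref{grow}, $v=u-\tilde u$ satisfies $v=\mathcal T[v]$. If $q\ge0$, then $v\in\mathbf X$. If $q<0$, H\"older's inequality gives $\|v\|_t\lesssim t^{-\alpha'}$ with $\alpha'=\alpha-1/4>0$. The estimates above, with \eqref{bs}, improve $\alpha'$ to $\min(\alpha,\alpha'+2\alpha-1/2)$. After finitely many steps we again get $v\in\mathbf X$. By \eqref{contr}, two such solutions agree for large times, and hence for all times.
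\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{domar}]
Let $l_j$ be the area of $\{2^{j-1}<v<2^{j+1}\}$, and put $\rho_j=l_j^{1/2}+2^{-j}$. Since $\sum_{j\ge2}j^{3/2}l_j\lesssim C_0$, we have $\sum_{j\ge j_0}\rho_j\lesssim(1+C_0^{1/2})j_0^{-1/4}$ for $j_0\ge2$.

Suppose that $v(z)\ge2^j$ and that the disc of radius $\rho_j$ about $z$ lies in $\Omega$. If $v<2^{j+1}$ on this disc, the mean value inequality forces $v>2^{j-1}$ on at least a third of it. Then $l_j\ge\pi\rho_j^2/3>l_j$, which is absurd. So the disc contains a point where $v\ge2^{j+1}$.

If $v(z)\ge2^{j_0}$ and $\sum_{j\ge j_0}\rho_j<\operatorname{dist}(z,\pt\Omega)$, iteration shows that $v$ is unbounded on a compact subset of $\Omega$. This is impossible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Let $\mathsf D_\mu$ be the parabolic cylinder function. For $p\in\C$ put $X=-e^{i\pi/4}p$ and
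\[
a_c(p)=e^{\pi\kappa/4+ip^2/4}\,\mathsf D_{i\kappa}(X),\qquad b_c(p)=-\lambda\bar c\,e^{-i\pi/4}e^{\pi\kappa/4+ip^2/4}\,\mathsf D_{i\kappa-1}(X).
\]
The recurrence formulas for $\mathsf D_\mu$ give
\begin{equation}\label{pc}
a_c'=-cb_c,\qquad b_c'=ipb_c-\lambda\bar ca_c .
\end{equation}
The expansions in \cite[\S\S16.5, 16.52]{WW}, which are locally uniform in $\mu$, show that $a_c$ and $b_c$ are bounded in $\Cp$. They also show that $a_c=(-p)^{i\kappa}+O(|p|^{-1})$ in $\Cp$, and that $b_c=O(|p|^{-1})$ for $\pi/4\le\arg p\le\pi$. As $p\to+\infty$ they give
\[
a_c=e^{\pi\kappa}p^{i\kappa}+o(1),\qquad b_c=-\frac{\lambda\bar c\sqrt{2\pi}\,e^{-i\pi/4}e^{\pi\kappa/2}}{\Gamma(1-i\kappa)}\,p^{-i\kappa}e^{ip^2/2}+o(1).
\]
On $\R$ the quantity $|a_c|^2-\lambda|b_c|^2$ is constant by \eqref{pc}, and letting $p\to-\infty$ shows that it equals $1$. Also $-\lambda e^{ip^2/2}\bar b_c/a_c\to R(c)$ as $p\to+\infty$.

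We claim that for real $p$,
\begin{equation}\label{conn}
\begin{pmatrix}\lambda\overline{b_c(p)}\\\overline{a_c(p)}\end{pmatrix}+R(c)e^{-ip^2/2}\begin{pmatrix}a_c(p)\\b_c(p)\end{pmatrix}=e^{-\pi\kappa}\begin{pmatrix}-\lambda\overline{b_c(-p)}\\\overline{a_c(-p)}\end{pmatrix}.
\end{equation}
After multiplication by $e^{ip^2/2}$, both sides solve \eqref{pc}. Both sides of \eqref{conn} equal $(0,1/a_c)+o(1)$ as $p\to+\infty$. The fundamental matrix of \eqref{pc} and its inverse are bounded on $\R$, so the claim follows.

Now put $p=z-y$. For real $z$, let $m_c$ be the element of $\mathcal G$ whose first column is $(a_c(p),e^{-iy^2/2}b_c(p))$. For all $z$ put
\[
W_c=\begin{pmatrix}a_c(p)&-\lambda e^{-\pi\kappa}e^{iy^2/2}\,\overline{b_c(-\bar p)}\\e^{-iy^2/2}b_c(p)&e^{-\pi\kappa}\,\overline{a_c(-\bar p)}\end{pmatrix}.
\]
The relation between $W_c$ and $m_c$ is \eqref{conn}, and it gives $\det W_c=1$. The equation for $m_c(y,0)$ follows from \eqref{pc}. The bounds and the asymptotics of $W_c$ follow from those of $a_c$ and $b_c$.
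\end{proof}

\end{document}
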